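\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homological Stability for Products of Spheres]{A Geometric Proof of Homological Stability for Connected Sums with Products of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

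\begin{document}

\begin{abstract}
We give a short proof of Perlmutter's homological stability theorem for the spaces $\BDiff^{\partial}(M)$ under connected sum with $S^p\times S^q$. The algebraic model of the original proof is replaced by two lemmas about embedded spheres, which need only general position and the classical Whitney trick. The argument applies to every simply connected $M$ with non-empty boundary when $p<q\leq 2p-2$, and its stable range does not depend on $\pi_q(S^p)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Main Results}
Galatius and Randal-Williams \cite{GRW} established homological stability for the moduli spaces of simply connected manifolds of dimension $2n\geq 6$ under connected sum with $S^n\times S^n$. Perlmutter \cite{Per16} obtained a counterpart for $S^p\times S^q$ with $p<q$. Here we prove his theorem by a simpler argument, which also gives a stronger statement.

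Let $M$ be a compact, connected, smooth manifold of dimension $m=p+q$ with non-empty boundary, and let $\Diff^{\partial}(M)$ be the group of diffeomorphisms that are the identity near $\partial M$, with the $C^\infty$-topology. Put
$$V=(\partial M\times[0,1])\#(S^p\times S^q),$$
where the sum is formed in any one component. Gluing $V$ to $M$ and extending diffeomorphisms by the identity gives the stabilization map
$$s_{p,q}\colon \BDiff^{\partial}(M)\longrightarrow \BDiff^{\partial}(M\cup_{\partial M}V).$$
Write $W^g_{p,q}$ for $(S^p\times S^q)^{\#g}$ with an open disk removed. The \emph{rank} $r_{p,q}(M)$ is the largest $g$ for which $W^g_{p,q}$ embeds in $M$.

The main theorem of \cite{Per16} assumes that $p<q<2p-2$ and that $M$ is $(q-p+2)$-connected. It asserts that $s_{p,q}$ induces an isomorphism on $H_k(-;\Z)$ for $2k\leq r_{p,q}(M)-3-d$ and an epimorphism for $2k\leq r_{p,q}(M)-1-d$, where $d$ is the least number of generators of $\pi_q(S^p)$. This is contained in the following result.

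\begin{theorem}\label{thm: main}
Let $p<q\leq 2p-2$, and let $M$ be a compact, simply connected manifold of dimension $p+q$ with non-empty boundary. Then
$$(s_{p,q})_*\colon H_k(\BDiff^{\partial}(M);\Z)\longrightarrow H_k(\BDiff^{\partial}(M\cup_{\partial M}V);\Z)$$
is an isomorphism for $2k\leq r_{p,q}(M)-2$ and an epimorphism for $2k\leq r_{p,q}(M)-1$.
\end{theorem}

\begin{corollary}\label{cor: Wg}
For $p<q\leq 2p-2$, stabilization induces an isomorphism
$$H_k(\BDiff^{\partial}(W^g_{p,q});\Z)\longrightarrow H_k(\BDiff^{\partial}(W^{g+1}_{p,q});\Z)$$
when $2k\leq g-2$, and an epimorphism when $2k\leq g-1$.
\end{corollary}

The corollary includes $S^3\times S^4$, one of the cases left open in \cite{Per13}. The proof of Theorem \ref{thm: main} also yields a cancellation theorem, obtained in \cite{Per16} under the stronger hypotheses above and for rank at least $3+d$.

\begin{theorem}\label{thm: cancellation}
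Let $p$, $q$ and $M$ be as in Theorem \ref{thm: main}, with $r_{p,q}(M)\geq 2$, and let $M'$ be a compact manifold with the same boundary. If $M\#(S^p\times S^q)$ and $M'\#(S^p\times S^q)$ are diffeomorphic relative to the boundary, then so are $M$ and $M'$.
\end{theorem}

\subsection{Ideas behind the proof}
As in \cite{GRW} and \cite{Per16}, the main task is to show that a complex of copies of $W^1_{p,q}$ embedded in $M$ is highly connected. In \cite{Per16} this is done indirectly. The invariants of Wall \cite{Wa63} are organized into a category of ``Wall forms'', and an algebraic complex built from these forms is shown to be highly connected and locally weakly Cohen--Macaulay. Null-homotopies are then lifted back to $M$, using an embedding theorem above the middle dimension and the disjunction theorem of Wells \cite{We67}. Krannich's extension to twisted coefficients \cite{Kr19} takes this connectivity result as input.

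We use none of these steps. Instead we run the connectivity induction on open subsets of the manifold itself. Let $A\cong S^p$ and $B\cong S^q$ be the two core spheres of a copy of $W^1_{p,q}$. The induction needs two facts.
\begin{itemize}
\item Deleting a connected $p$-dimensional submanifold, such as $A$, lowers the rank by at most one (Lemma \ref{lem: A}).
\item Once $A$ has been deleted, deleting $B$ does not lower the rank at all, even if other spheres crossing $B$ have been deleted as well (Lemma \ref{lem: B}). The reason is that surgery on $A$ turns $B$ into a disk, and everything can be pushed off this disk in a generic direction.
\end{itemize}
The number $d$ enters \cite{Per16} as part of the cost of passing to the orthogonal complement of a single class in $\pi_q(M)$. We never delete a $q$-sphere without its dual, so this cost does not arise. Nor do we ever represent a homotopy class by an embedding: every sphere is made from spheres that are already embedded. This is why simple connectivity suffices.

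The framework is due to Galatius and Randal-Williams \cite{GRW}. From them we take the complex of handles, the comparison of its discrete and topological versions, and the device of treating all diffeomorphism types at once in Quillen's spectral sequence argument. Our two-step induction in Section \ref{sec: connectivity} is modelled on their induction for quadratic modules, which \cite{Per16} also follows, and Lemma \ref{lem: A} is a geometric form of their estimate for the kernel of a linear functional. Lemma \ref{lem: B} is a higher-dimensional relative of the Norman trick \cite{No69}. Beyond standard differential topology and the spectral sequence of a semi-simplicial space, we quote only the general facts listed in Section \ref{subsec: techniques}.

\section{Simplicial Complexes}

\subsection{The Complex of Embedded Handles}
From now on $p<q\leq 2p-2$ and $m=p+q$. In particular $p\geq 3$. Fix a non-empty closed $(m-1)$-manifold $P$, a component $P_0$ of $P$, and pairwise disjoint parametrized $(m-1)$-disks $D_t\subset P_0$ indexed by $t\in\N$. The letter $N$ always denotes a compact, simply connected $m$-manifold with $\partial N=P$ and a chosen collar $P\times[0,1]$.

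\begin{defn}
A \emph{dual pair} in an $m$-manifold $U$ consists of embedded spheres $A\cong S^p$ and $B\cong S^q$ in the interior of $U$ which have trivial normal bundles and meet transversally in exactly one point. Let $r(U)$ be the largest number of pairwise disjoint dual pairs in $U$.
\end{defn}

A regular neighborhood of a dual pair is a copy of $W^1_{p,q}$, and in a connected manifold $g$ disjoint copies can be joined along arcs to form $W^g_{p,q}$. Hence $r(N)=r_{p,q}(N)$. This number is finite, since the $p$-spheres of disjoint dual pairs are independent in $H_p(N)$.

Call $D^{m-1}\times[0,\frac12]$ the \emph{brick} and $D^{m-1}\times\{0\}$ its \emph{base}. Let $\bar W$ be the connected sum of the brick with $S^p\times S^q$, formed in the interior. The \emph{core} $C\subset\bar W$ is the union of the base, the standard dual pair of $S^p\times S^q$, and an arc joining the center of the base to that pair. Since $\bar W$ is a regular neighborhood of $C$, there is an isotopy of embeddings
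\begin{equation}\label{eq: shrink}
\rho_\lambda\colon\bar W\longrightarrow\bar W,\qquad \lambda\in[0,\infty),
\end{equation}
such that $\rho_0$ is the identity, each $\rho_\lambda$ is the identity near $C$, and any neighborhood of $C$ contains $\rho_\lambda(\bar W)$ for all large $\lambda$.

\begin{defn}
A \emph{handle} in $N$ at \emph{position} $t$ is an embedding $\phi\colon\bar W\to N$ which agrees near the base with the inclusion $D_t\times[0,\frac12]\subset N$ and meets $P$ only in $D_t$. Its \emph{core} is $\phi(C)$, and its \emph{spheres} are the two spheres in $\phi(C)$.

For $T=\{t_0<\dots<t_l\}\subset\N$, let $K_T(N)$ be the space of tuples of handles at positions $t_0,\dots,t_l$ with pairwise disjoint cores, in the $C^\infty$-topology. The spaces $K_l(N)=\coprod_{|T|=l+1}K_T(N)$ form a semi-simplicial space $K_\bullet(N)$, whose face maps forget handles.
\end{defn}

\begin{theorem}\label{thm: connectivity}
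If $r(N)\geq 2n+3$, then $|K_\bullet(N)|$ is $n$-connected.
\end{theorem}

\subsection{Some Simplicial Techniques}\label{subsec: techniques}
As usual, $(-1)$-connected means non-empty, every space is $n$-connected for $n\leq-2$, and a map is $n$-connected if its homotopy fibers are $(n-1)$-connected. We need three general facts, which are Proposition 2.5, Proposition 2.7 and Corollary 2.9 of \cite{GRW}.

\begin{proposition}\label{prop: links}
Let $Y$ be a full subcomplex of a simplicial complex $X$. Suppose that $Y\cap\Lk_X(\sigma)$ is $(n-l-1)$-connected for every $l$-simplex $\sigma$ of $X$ with no vertex in $Y$. Then $|Y|\to|X|$ is $n$-connected.
\end{proposition}

\begin{proposition}\label{prop: levelwise}
A map of semi-simplicial spaces which is $(n-l)$-connected on $l$-simplices for every $l$ is $n$-connected on geometric realizations.
\end{proposition}

\begin{proposition}\label{prop: micro}
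Let $Z$ be a Hausdorff space, $Y_\bullet$ a semi-simplicial set, and $X_\bullet\subset Z\times Y_\bullet$ a semi-simplicial subspace which is open in each degree. If the fiber $X_\bullet(z)\subset Y_\bullet$ has $n$-connected realization for every $z\in Z$, then $|X_\bullet|\to Z$ is $(n+1)$-connected.
\end{proposition}

\section{Modifying Intersections}
In this section $U$ is an open subset of some $N$. We use two consequences of general position without further comment. If $U$ is simply connected, it remains so after we delete finitely many embedded spheres of dimension at most $q$, arcs, and disks $D_t$, because $m-q\geq3$. Deleting finitely many arcs and disks $D_t$ does not change $r(U)$, because $q+1<m$.

\subsection{Deleting a $p$-Dimensional Submanifold}
We use the Whitney trick \cite[Theorem 6.6]{Mi65} in the following form, valid since $p,q\geq3$. Let $U$ be simply connected, and let $X^p$ and $Y^q$ be oriented submanifolds without boundary in its interior, with $X$ closed as a subset of $U$ and $Y$ compact. Then $Y$ can be isotoped so that each component $Y'$ of $Y$ meets each component $X'$ of $X$ transversally in exactly $|X'\cdot Y'|$ points. (Each Whitney move takes place near a compact disk, so $X$ need not be compact.)

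\begin{lemma}\label{lem: A}
Let $U$ be simply connected. Let $X$ be a connected, orientable, $p$-dimensional submanifold without boundary in the interior of $U$, closed as a subset of $U$. Then $r(U\setminus X)\geq r(U)-1$.
\end{lemma}

\begin{proof}
Let $(A_i,B_i)$, $1\leq i\leq g$, be disjoint dual pairs in $U$, oriented so that $A_i\cdot B_j=\delta_{ij}$. Intersection with $X$ is a homomorphism $\bigoplus_j\Z[B_j]\to\Z$, so this lattice has a basis $\beta_1,\dots,\beta_g$ with $X\cdot\beta_j=0$ for $j<g$. Let $\alpha_1,\dots,\alpha_g$ be the dual basis of $\bigoplus_i\Z[A_i]$.

The $B_j$ are disjoint and have trivial normal bundles, so they have as many pairwise disjoint parallel copies as we wish. Tubing together suitably oriented copies, we represent $\beta_1,\dots,\beta_{g-1}$ by disjoint embedded spheres $B'_j$ with trivial normal bundles. In the same way we represent $\alpha_1,\dots,\alpha_{g-1}$ by disjoint embedded spheres $A'_i$ with trivial normal bundles. Since $2p<m$, we may assume that the $A_i'$ miss $X$.

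We have $A'_i\cdot B'_j=\delta_{ij}$ and $X\cdot B'_j=0$. The Whitney trick, applied to $X\sqcup\bigsqcup_i A'_i$ and $\bigsqcup_jB'_j$, therefore turns the $(A'_i,B'_i)$ into $g-1$ disjoint dual pairs in $U\setminus X$.
\end{proof}

\subsection{Deleting the Dual Sphere}
The next lemma is where the upper bound on $q$ is needed.

\begin{lemma}\label{lem: B}
Let $(A,B)$ be a dual pair in $U$. Let $\Sigma$ be a finite union of spheres of dimension at most $q$, embedded in the interior of $U\setminus A$ and each transverse to $B$. Then
$$r\big(U\setminus(\Sigma\cup A\cup B)\big)=r\big(U\setminus(\Sigma\cup A)\big).$$
\end{lemma}

\begin{proof}
We first do surgery on $A$. Choose a tubular neighborhood $S^p\times\R^q$ of $A$ which meets $B$ in $\{e\}\times\R^q$. In polar coordinates,
$$S^p\times(\R^q\setminus0)=S^p\times(0,\infty)\times S^{q-1}=(\R^{p+1}\setminus0)\times S^{q-1}.$$
Let $U'$ be obtained from $U\setminus A$ by filling in the sphere $\{0\}\times S^{q-1}$. This sphere and $B\setminus A$ together form an embedded closed $q$-disk $\Delta\subset U'$, and
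$$U'\setminus\Delta=U\setminus(A\cup B).$$
Let $L$ be a union of disjoint dual pairs in $U\setminus(\Sigma\cup A)$. It suffices to move $L$ off $\Delta$ by an isotopy of $U'\setminus\Sigma$.

After a small isotopy the spheres of $L$ are transverse to $B$. Both $L$ and $\Sigma$ miss $\partial\Delta$, so we can enlarge $\Delta$ to a disk $\Delta^+$ by adding a collar that misses $L\cup\Sigma$. Identify $\Delta\subset\Delta^+$ with the disks of radius $1$ and $2$ in $\R^q$. The sets $Z=\Sigma\cap\Delta$ and $Z'=L\cap\Delta$ are disjoint, and each is a finite union of closed manifolds of dimension at most $q-p$. Since $2(q-p)<q-1$, Sard's theorem gives a unit vector $u$ outside the image of
$$Z\times Z'\longrightarrow S^{q-1},\qquad (z,z')\longmapsto\frac{z-z'}{|z-z'|}.$$
Thus the compact set $\Gamma=(Z'+[0,\infty)u)\cap\{|x|\leq\frac32\}$ misses $Z$.

Choose a smooth function $f\colon\Delta^+\to[0,1]$ which is $1$ on $\Gamma$ and $0$ near $Z\cup\partial\Delta^+$. Extend $fu$ to a vector field with compact support in the interior of $U'\setminus\Sigma$. Its flow preserves $\Delta^+$, so the points of $L\setminus Z'$ never enter $\Delta$. The points of $Z'$ move in the direction $u$, at unit speed until they reach radius $\frac32$, and do not return. At time $3$ the flow has carried $L$ off $\Delta$.
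\end{proof}

\begin{corollary}\label{cor: rank}
If $U$ is simply connected and $\Sigma\subset U$ is a union of $j$ disjoint dual pairs, then $r(U\setminus\Sigma)\geq r(U)-j$. Moreover $r(N\#(S^p\times S^q))=r(N)+1$.
\end{corollary}

\begin{proof}
For one pair, Lemmas \ref{lem: B} and \ref{lem: A} give $r(U\setminus(A\cup B))=r(U\setminus A)\geq r(U)-1$, and the first claim follows by induction. The complement of the standard pair in $N\#(S^p\times S^q)$ is $N$ minus a point, so $r(N)\geq r(N\#(S^p\times S^q))-1$. The opposite inequality is clear.
\end{proof}

\section{High Connectivity of $K_\bullet(N)$}\label{sec: connectivity}

\subsection{The Discrete Complex}
Choose a countable dense set $\VV\subset K_0(N)$ such that the spheres of any two distinct members of $\VV$ are transverse. To do so, list a countable base of non-empty open subsets of $K_0(N)$, and pick from each in turn a handle whose spheres are transverse to the finitely many spheres already picked.

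Call an open subset $U\subset N$ \emph{large} if it is simply connected and contains all but finitely many of the disks $D_t$. Deleting the core of a handle, or one of its spheres, from a large set leaves a large set. Let $K(U)$ be the simplicial complex whose simplices are the finite sets of members of $\VV$ with pairwise disjoint cores contained in $U$.

\begin{theorem}\label{thm: discrete}
If $U$ is large and $r(U)\geq2n+3$, then $K(U)$ is $n$-connected.
\end{theorem}

\begin{proof}
There is nothing to prove for $n\leq-2$. If $r(U)\geq1$, join a dual pair in $U$ to a disk $D_t\subset U$ by an arc in $U$, and thicken the union to a handle. Having core in $U$ is an open condition, so some member of $\VV$ satisfies it. This proves the case $n=-1$.

Let $n\geq0$ and assume the theorem for all smaller values of $n$. Fix a vertex $v$ of $K(U)$, with core $C_v$ and spheres $A$ and $B$, and consider the full subcomplexes
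\begin{equation}\label{eq: two steps}
K(U\setminus C_v)\subset K(U\setminus A)\subset K(U).
\end{equation}
The first is the link of $v$, so the composite inclusion is null-homotopic. It therefore suffices to show that both inclusions are $n$-connected.

Let $\sigma$ be an $l$-simplex of $K(U)$. Write $C_\sigma$ for the union of its cores and $\Sigma$ for the union of its spheres. By Corollary \ref{cor: rank}, $r(U\setminus\Sigma)\geq r(U)-l-1$. The set $A\setminus\Sigma$ is empty if $v\in\sigma$. Otherwise, by transversality, it is a $p$-sphere minus finitely many points, and Lemma \ref{lem: A} applies to it in $U\setminus\Sigma$. In either case
\begin{equation}\label{eq: estimate}
r\big(U\setminus(\Sigma\cup A)\big)\geq r(U)-l-2\geq 2(n-l-1)+3.
\end{equation}

For the second inclusion in (\ref{eq: two steps}), we have
$$K(U\setminus A)\cap\Lk(\sigma)=K\big(U\setminus(C_\sigma\cup A)\big).$$
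Since $C_\sigma$ differs from $\Sigma$ only by arcs and disks $D_t$, this complex is $(n-l-1)$-connected by (\ref{eq: estimate}) and induction.

For the first inclusion, let $\sigma$ lie in $K(U\setminus A)$. Then $\Sigma$ misses $A$ and its spheres are transverse to $B$. We have
$$K(U\setminus C_v)\cap\Lk(\sigma)=K\big(U\setminus(C_\sigma\cup C_v)\big),$$
and Lemma \ref{lem: B} gives
$$r\big(U\setminus(C_\sigma\cup C_v)\big)=r\big(U\setminus(\Sigma\cup A\cup B)\big)=r\big(U\setminus(\Sigma\cup A)\big).$$
So this complex too is $(n-l-1)$-connected by (\ref{eq: estimate}) and induction. By Proposition \ref{prop: links}, both inclusions are $n$-connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm: connectivity}}
We pass from the discrete complex to the topological one as in \cite[Section 5]{GRW}. Let $K^\delta_\bullet$ be the semi-simplicial set of those simplices of $K_\bullet(N)$ whose handles lie in $\VV$. The vertices of a simplex of $K(N)$ are ordered by position, so $|K^\delta_\bullet|=|K(N)|$. This space is $n$-connected by Theorem \ref{thm: discrete}.

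Let $Y_{a,b}\subset K_a(N)\times K^\delta_b$ be the open set of pairs $(\sigma,\tau)$ whose concatenation lies in $K_{a+b+1}(N)$. These sets form a bi-semi-simplicial space. The fiber of $Y_{a,\bullet}$ over $\sigma\in K_a(N)$ has realization $|K(U_\sigma)|$, where $U_\sigma$ is obtained from $N$ by deleting the cores of $\sigma$ and all disks $D_t$ up to the last position of $\sigma$. The set $U_\sigma$ is large, and by Corollary \ref{cor: rank}
$$r(U_\sigma)\geq r(N)-a-1\geq2(n-a-1)+3.$$
By Theorem \ref{thm: discrete} and Proposition \ref{prop: micro}, the map $|Y_{a,\bullet}|\to K_a(N)$ is $(n-a)$-connected. By Proposition \ref{prop: levelwise}, the projection $|Y_{\bullet,\bullet}|\to|K_\bullet(N)|$ is $n$-connected.

Moving along straight lines in the simplex spanned by $\sigma$ and $\tau$ gives a homotopy from this projection to the composite $|Y_{\bullet,\bullet}|\to|K^\delta_\bullet|\to|K_\bullet(N)|$. An $n$-connected map which factors up to homotopy through an $n$-connected space has $n$-connected target. \qed

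\section{Homological Stability}

\subsection{The Moduli Spaces}
Define
$$\MM_g=\coprod_{r(N)=g}\BDiff^{\partial}(N),$$
with one summand for each diffeomorphism class relative to $P$. This space is empty for $g<0$. Let $V=(P\times[0,1])\#(S^p\times S^q)$, with the sum formed over $P_0$. By Corollary \ref{cor: rank}, gluing on $V$ defines a map $s\colon\MM_g\to\MM_{g+1}$, whose restriction to each summand is $s_{p,q}$.

\subsection{A Semi-Simplicial Resolution}
Fix $g$. The group $\Diff^\partial(N)$ acts on each $K_T(N)$, and we form the Borel constructions
$$X_T=\coprod_{r(N)=g}K_T(N)\hq\Diff^\partial(N),\qquad X_l=\coprod_{|T|=l+1}X_T.$$
Then $X_\bullet$ is a semi-simplicial space augmented over $X_{-1}=X_\emptyset=\MM_g$. The map $|X_\bullet|\to\MM_g$ is a bundle with fibers $|K_\bullet(N)|$, so by Theorem \ref{thm: connectivity}
\begin{equation}\label{eq: resolution}
H_{i+1}(\MM_g,|X_\bullet|)=0\quad\text{for }2i+3\leq g.
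\end{equation}

For a finite set $T\subset\N$, let $V_T$ be the cobordism obtained from $P\times[0,1]$ by replacing the brick $D_t\times[0,\frac12]$ with $\bar W$ for every $t\in T$. Glue $N$ to the end $P\times\{1\}$. The inserted copies of $\bar W$ form a point of $K_T(V_T\cup N)$ which is fixed by $\Diff^\partial(N)$. In this way we obtain a map
$$F_T\colon\MM_{g-|T|}\longrightarrow X_T,$$
well defined up to homotopy.

\begin{proposition}\label{prop: identification}
\leavevmode
\begin{enumerate}
\item[(i)] Each $F_T$ is a weak homotopy equivalence.
\item[(ii)] If $T=\{t_0<\dots<t_l\}$, then $d_i\circ F_T\simeq F_{T\setminus\{t_i\}}\circ s$ for $0\leq i\leq l$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\bar K_T(N)\subset K_T(N)$ consist of the tuples of handles with disjoint images. Precomposition with the isotopy (\ref{eq: shrink}) preserves both spaces and moves any compact family into $\bar K_T(N)$, so the inclusion is a weak equivalence. By the isotopy extension theorem \cite{Ce61}, the orbits of $\Diff^\partial(N)$ on $\bar K_T(N)$ are open and the orbit maps are fiber bundles. Hence $X_T$ is weakly equivalent to $\coprod\mathrm{B}\Stab(\sigma)$, where the union is over diffeomorphism classes of pairs $(N,\sigma)$ with $r(N)=g$ and $\sigma\in\bar K_T(N)$.

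Replace each handle of $\sigma$ by a brick. This yields a manifold $N'$ with a family $\beta$ of disjoint embedded bricks, which are standard near their bases $D_t$, $t\in T$. The manifold $N'$ is simply connected, and $r(N')=g-|T|$ by Corollary \ref{cor: rank}. The operation is reversed by forming a connected sum in each brick. So it is a bijection between the classes of pairs $(N,\sigma)$ and the classes of pairs $(N',\beta)$, and it identifies $\Stab(\sigma)$ with $\Stab(\beta)$.

By uniqueness of collars, the space of all such families $\beta$ in a given $N'$ is weakly contractible. The same orbit argument then shows that forgetting $\beta$ is a weak equivalence $\coprod\mathrm{B}\Stab(\beta)\to\MM_{g-|T|}$. Under the resulting equivalence $X_T\simeq\MM_{g-|T|}$, the map $F_T$ becomes the map that glues on $P\times[0,1]$, and this is a weak equivalence.

(ii) Put $T'=T\setminus\{t_i\}$. The two maps glue on the cobordisms $V_T$ and $V_{T'}\cup V$ respectively, each with its handles at the positions in $T'$. Both cobordisms are connected sums of $V_{T'}$ with $S^p\times S^q$, formed at balls in the same component of the complement of these handles. By the disk theorem, and because $S^p\times S^q$ has an orientation-reversing diffeomorphism, the two cobordisms are diffeomorphic relative to their ends and to these handles. Extended by the identity over $N$, such a diffeomorphism commutes with $\Diff^\partial(N)$. It therefore gives the required homotopy.
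\end{proof}

\subsection{Proof of Theorems \ref{thm: main} and \ref{thm: cancellation}}
Both will follow from the next statement.

\begin{theorem}\label{thm: graded}
The map $s_*\colon H_k(\MM_h)\to H_k(\MM_{h+1})$ is surjective for $2k\leq h-1$ and injective for $2k\leq h-2$.
\end{theorem}

\begin{proof}
We use induction on $k$. Take $g=h+1$ and consider the spectral sequence of the augmented semi-simplicial space $X_\bullet$,
$$E^1_{l,j}=H_j(X_l)\Longrightarrow H_{l+j+1}(\MM_{h+1},|X_\bullet|),\qquad l\geq-1.$$
By (\ref{eq: resolution}), $E^\infty_{l,j}=0$ whenever $2(l+j)\leq h-2$.

Let $(C_*,\partial)$ be the augmented chain complex of the infinite simplex with vertex set $\N$, so that $C_l$ is free on the subsets of $\N$ with $l+1$ elements. By Proposition \ref{prop: identification},
$$E^1_{l,j}=C_l\otimes H_j(\MM_{h-l}),\qquad d^1=\partial\otimes s_*.$$
The complex $C_*\otimes G$ is exact for every abelian group $G$. It follows that $E^2_{l,j}=0$ whenever the first of the maps
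$$H_j(\MM_{h-l-1})\xrightarrow{s_*}H_j(\MM_{h-l})\xrightarrow{s_*}H_j(\MM_{h-l+1})$$
is surjective and the second is injective. By the inductive hypothesis,
\begin{equation}\label{eq: E2}
E^2_{l,j}=0\quad\text{for }j<k\text{ and }2j+l\leq h-2.
\end{equation}

Suppose that $2k\leq h-1$. The higher differentials into $E^2_{-1,k}$ start at the positions $(l,k-l)$ with $l\geq1$, where the groups vanish by (\ref{eq: E2}). So $E^2_{-1,k}=E^\infty_{-1,k}=0$. This group is the cokernel of $s_*\colon H_k(\MM_h)\to H_k(\MM_{h+1})$.

Suppose that $2k\leq h-2$. No higher differential leaves $E^2_{0,k}$. Those entering it start at the positions $(l,k-l+1)$ with $l\geq2$, where the groups vanish by (\ref{eq: E2}). So $E^2_{0,k}=E^\infty_{0,k}=0$. Now let $x\in H_k(\MM_h)$ satisfy $s_*x=0$, and pick any $t\in\N$. Then $\{t\}\otimes x\in E^1_{0,k}$ is a $d^1$-cycle, hence a $d^1$-boundary. The map $\partial\otimes1\colon E^1_{0,k}\to H_k(\MM_h)$ kills $d^1$-boundaries and sends $\{t\}\otimes x$ to $x$. Thus $x=0$.
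\end{proof}

Now take $P=\partial M$ and $h=r_{p,q}(M)$, and let $P_0$ be the component over which the connected sum is formed. The case $k=0$ of Theorem \ref{thm: graded} says that $s\colon\MM_h\to\MM_{h+1}$ is a bijection on path components when $h\geq2$. This proves Theorem \ref{thm: cancellation}, because the manifold $M'$ there is simply connected and, by Corollary \ref{cor: rank}, has the same rank as $M$.

Theorem \ref{thm: main} is trivial for $k=0$. If $k\geq1$ and $2k\leq h-1$, then $h\geq3$, so $s$ is a bijection on path components. The map of Theorem \ref{thm: graded} is then the direct sum of the maps $(s_{p,q})_*$ for all $N$ of rank $h$, and each summand is surjective or injective whenever the sum is. The summand $N=M$ gives Theorem \ref{thm: main}. \qed

\end{document}
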